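\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zc}{\mathrm{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\begin{document}

\title{Finite axiomatizability for profinite groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Segal gave a criterion of finite axiomatizability for virtually soluble profinite groups of finite rank that involve finitely many primes. We remove the solubility hypothesis. We also determine the finitely axiomatizable groups among all profinite completions of finitely generated groups that have finite rank. Some of these involve every prime, which answers a question of Segal in the negative.
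\end{abstract}

\section{Introduction}

Segal \cite{S} determined when a virtually soluble profinite group of finite rank, suitably presented and involving finitely many primes, is singled out among all profinite groups by one first-order sentence. We show that his criterion holds without solubility, and then treat profinite completions, where infinitely many primes occur. The terminology comes from \cite{NST} and \cite{S}.

\begin{itemize}
\item $L$ is the first-order language of groups. A profinite group $G$ is \emph{finitely axiomatizable} (FA) in a class $\mathcal{C}$ if some $L$-sentence has $G$ as its only model in $\mathcal{C}$, up to isomorphism. If no class is named, we mean all profinite groups.

\item An $L$\emph{-presentation} of $G$ in $\mathcal{C}$ is a formula $\psi$, true of a finite generating tuple $\mathbf{g}$ of $G$, such that $\mathbf{g}\mapsto\mathbf{h}$ extends to an epimorphism $G\to H$ whenever $H\in\mathcal{C}$ and $H\models\psi(\mathbf{h})$.

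\item $G$ has \emph{finite rank} if its closed subgroups need boundedly many topological generators. We write $\pi(G)$ for the set of primes dividing the order of $G$.

\item The \emph{OS condition}, after Oger and Sabbagh \cite{OS}, says that $\Zc(G)G'/G'$ is periodic.

\item $\mathcal{C}_\pi$ consists of the pronilpotent pro-$\pi$ groups. For a $\pi$-number $q$, the class $\mathcal{C}_\pi^q$ consists of the profinite groups in which some open normal $\mathcal{C}_\pi$-subgroup contains all $q$th powers.
\end{itemize}

The following standard fact is recalled in \S\ref{initial}.

\begin{lemma}\label{tate}
A profinite group $G$ of finite rank with $\pi=\pi(G)$ finite lies in some $\mathcal{C}_\pi^q$.
\end{lemma}

Our two main results are these.

\begin{theorem}\label{A}
Let $G\in\mathcal{C}_\pi^q$ have finite rank, where $\pi$ is finite. Then $G$ is FA if and only if $G$ is FA in $\mathcal{C}_\pi^q$ and all its open subgroups satisfy the OS condition. The first of these two requirements holds whenever $G$ has an $L$-presentation in $\mathcal{C}_\pi^q$.
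\end{theorem}

\begin{theorem}\label{B}
Let $\Gamma$ be a finitely generated residually finite group whose profinite completion $G=\wh\Gamma$ has finite rank. Then $G$ is FA if and only if
\begin{itemize}
\item[\emph{(a)}] all open subgroups of $G$ satisfy the OS condition, and
\item[\emph{(b)}] no subgroup of finite index in $\Gamma$ has an infinite nilpotent direct factor.
\end{itemize}
\end{theorem}

\begin{corollary}\label{poly}
The profinite completion of a virtually polycyclic group $\Gamma$ is FA if and only if no subgroup of finite index in $\Gamma$ has an infinite nilpotent direct factor.
\end{corollary}

\begin{corollary}\label{BS}
The profinite completion $(\prod_{p\neq2}\Z_p)\rtimes\wh\Z$ of $\langle a,t\mid a^t=a^2\rangle$ is FA. It is metabelian of rank $2$ and involves every prime.
\end{corollary}

\noindent\textbf{Remarks}

\begin{enumerate}
\item Theorem 1.2 of \cite{S} is the case of Theorem \ref{A} where $G$ is virtually soluble and has an $L$-presentation. Nilpotent groups, and $\mathrm{SL}_n(\Z_p)$ with some of its relatives, were treated earlier in \cite{NST}. The later papers \cite{S2,S3} concern particular soluble pro-$p$ groups of infinite rank. Theorem \ref{A} applies to every compact $p$-adic analytic group.

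\item Segal asks whether a virtually soluble FA group of finite rank must have $\pi(G)$ finite (\cite{S}, \S1, Remark 5). This is true for pronilpotent groups (\cite{NST}, Prop.~1.3). Corollary \ref{BS} shows that it fails in general.

\item Theorem \ref{B} assumes no presentation, and $\Gamma$ need not be finitely presented. Some restriction on $G$ is unavoidable, because $L$ has only countably many sentences; see \cite{NST}, \S1.2. For groups of finite rank outside the scope of both theorems we obtain only the necessary conditions of \S\ref{onlyif}.

\item Lasserre's theorem \cite{L} can be phrased as follows: a virtually polycyclic group is FA among finitely generated groups if and only if no subgroup of finite index has an infinite \emph{abelian} direct factor. By Corollary \ref{poly}, passing to the profinite completion changes `abelian' to `nilpotent'.

\item Segal also allows the language $L_\pi$, which has symbols for powers with exponents in $\Z_\pi=\prod_{p\in\pi}\Z_p$. The `if' part of Theorem \ref{A} holds there with the same proof, and a presentation then always exists (\cite{S}, Prop.~2.2). We assert `only if' for $L$ alone: when $\Z_\pi$ is viewed as a direct factor of $\wh\Z$ with identity $\varepsilon$, the law $x^\varepsilon=x$ already says that a group is pro-$\pi$.
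\end{enumerate}

For Theorem \ref{B} we define the ring $\Z$ inside $G$, in such a way that the definition yields $\Z$ in every profinite model of a suitable sentence. One sentence can then speak about all primes. Interpreting arithmetic is an established method for abstract groups, due to Khelif \cite{K}. To carry it through the nilpotent part of $G$ we adapt Myasnikov's ring of scalars of a bilinear map \cite{M}.

\section{Initial observations}\label{initial}

\begin{proof}[Proof of Lemma \ref{tate}]
For $p\in\pi$ let $P$ be a Sylow pro-$p$ subgroup of $G$. Its Frattini subgroup $\Phi(P)$ is open in $P$, so $K\cap P\le\Phi(P)$ for some open normal subgroup $K$ of $G$. By Tate's theorem (\cite{H}, IV.4.7), $K$ has a normal $p$-complement. The intersection of these groups $K$ over $p\in\pi$ is open and pronilpotent.
\end{proof}

A group $\Gamma$ as in Theorem \ref{B} is virtually soluble of finite rank, by Mann and Segal \cite{MS}. It follows (see \cite{LR}, Chapters 5 and 10) that $\Gamma$ is minimax, and has a torsion-free normal subgroup of finite index whose derived group is nilpotent. Moreover its subgroups have nilpotent Fitting subgroups. We write $h$ for Hirsch length and $\dim_p$ for the dimension of a Sylow pro-$p$ subgroup. `Almost all' means all but finitely many.

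\emph{Definable} will mean definable with parameters, and we allow quotients of definable subsets of $G^n$ by definable equivalence relations. A family $(Y_j)$ is definable if the relation $y\in Y_j$ is. A formula is \emph{positive} if it is built from equations by $\wedge$, $\vee$ and $\exists$. Positive formulae are preserved by homomorphisms, and define closed sets in every profinite group.

Let $G$ be a finitely generated profinite group. We use the following results of Nikolov and Segal freely (\cite{NS}; \cite{NST}, Thm.~2.1 and its proof).

\begin{itemize}
\item Homomorphisms from $G$ to profinite groups are continuous.
\item Each open subgroup of $G$ is positively definable, with a given generating tuple as parameters.
\item If $K$ is a closed normal subgroup, then $[K,G]$ is closed and consists of the products of boundedly many commutators $[x,g]$ with $x\in K$.
\end{itemize}

Recall also that $G$ is Hopfian.

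Suppose some objects $Y$ are defined in $G$ with parameters $\mathbf{g}$. Given a profinite group $H$ and a tuple $\mathbf{h}$ in $H$, we write $\wt Y$ for the object that the same formula defines in $(H,\mathbf{h})$. A statement about $H$ can be \emph{enforced} if, after enlarging $\mathbf{g}$, there is a formula $\phi$ with $G\models\phi(\mathbf{g})$ such that the statement holds whenever $H$ is profinite and $H\models\phi(\mathbf{h})$. Any first-order fact about $G$ can be enforced, and finitely many enforceable statements can be enforced together. We always tacitly enforce that the groups, maps and inclusions under discussion remain such in $H$. If $H\cong G$ can be enforced, then $\exists\mathbf{x}\,\phi(\mathbf{x})$ shows that $G$ is FA.

\section{`Only if'}\label{onlyif}

The first proposition is a variant of Oger's argument \cite{O}. For virtually $\mathcal{C}_\pi$ groups with $\pi$ finite it follows from \cite{S}, Thm.~3.1.

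\begin{proposition}\label{necOS}
If a finitely generated profinite group $G$ is FA, then its open subgroups satisfy the OS condition.
\end{proposition}

\begin{proof}
Suppose some open subgroup $K$ fails the condition. So does its core, so we may take $K$ normal. Put $F=G/K$. Some $z\in\Zc(K)$ has infinite order modulo $K'$. By Maschke's theorem, the $\Z F$-module generated by $z$ has a non-zero $\Z$-free submodule $E$ with $E\cap K'=1$. As $G$ is Hopfian, none of the profinite groups $G(p)=(E/pE)\rtimes G$ is isomorphic to $G$. By \L o\'s's theorem it suffices to show that a non-principal ultraproduct of the $G(p)$, over all primes $p$, is isomorphic to the corresponding ultrapower $G^*$.

This ultraproduct is $B\rtimes G^*$, where $B=E\otimes k$ for a field $k$ of characteristic $0$ and cardinality $2^{\aleph_0}$, and $G^*$ acts through $G^*/K^*=F$. The ideal $I=\bigcap_{n\geq1} n\Z^*$ of $\Z^*$ is non-zero, so it is a $\Q$-space of dimension $2^{\aleph_0}$. Thus $V=E\otimes I\le E^*$ is a $\Q F$-module with $B\oplus V\cong V$.

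Now $V$ is central in $K^*$ and embeds in $K^*/(K')^*$. Every $\Q F$-module is injective over $\Z F$, so $K^*=V\times M$ with $M\lhd G^*$. Since $H^2(F,V)=0$, we get $G^*=V\rtimes T$ for some $T\geq M$. Hence $B\rtimes G^*=(B\oplus V)\rtimes T\cong G^*$.
\end{proof}

The next proposition extends the Feferman--Vaught obstruction of \cite{NST}.

\begin{proposition}\label{necFV}
Let $G$ be a finitely generated profinite group with closed normal subgroups $D,C$ such that $D\cap C=1$ and $DC$ is open. If $D$ is pronilpotent and $\pi(D)$ is infinite, then $G$ is not FA.
\end{proposition}

\begin{proof}
Put $F=G/DC$. After moving finitely many Sylow subgroups $D_p$ of $D$ into $C$, we may suppose that $D$ and $F$ have coprime orders. The Schur--Zassenhaus theorem gives $G=D\rtimes T$, with $T$ acting through $F$.

View groups with an $F$-action as structures for the relations $z=x^fy$ $(f\in F)$. Write $\equiv_n$ for equivalence in the Ehrenfeucht--Fra\"{\i}ss\'e game of length $n$. This relation has finitely many classes, so some $D_p\neq1$ is equivalent to infinitely many of the other Sylow subgroups. Playing coordinatewise shows that Cartesian products preserve $\equiv_n$, so $D\equiv_n D/D_p$. Copying the coordinate in $T$ then gives $G\equiv_n G/D_p$. Thus each sentence true in $G$ holds in a proper quotient, and $G$ is Hopfian.
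\end{proof}

The `only if' parts of both theorems follow from these propositions and the next lemma. Indeed, the group $D$ in the lemma is finitely generated, so $\wh D$ involves every prime, and $\wh D\times\wh C$ is open in $\wh\Gamma$.

\begin{lemma}
Let $\Gamma$ be as in Theorem \ref{B}, and suppose that \emph{(b)} fails. Then $\Gamma$ has normal subgroups $D,C$, with $D$ infinite and nilpotent, such that $D\cap C=1$ and $DC$ has finite index.
\end{lemma}

\begin{proof}
Let $\Delta_1\times\Delta_2$ have finite index, with $\Delta_1$ infinite and nilpotent. We may take this subgroup torsion-free; let $\Sigma$ be its core. Let $\mathfrak n$ and $\mathfrak q$ be the rational Lie algebras of $\mathrm{Fit}(\Sigma)$ and of the largest torsion-free nilpotent quotient $Q$ of $\Sigma$. The natural map $\partial:\mathfrak n\to\mathfrak q$ is $\Gamma$-equivariant.

The Lie algebra $\mathfrak d$ of $\Delta_1$ is that of $\Delta_1\cap\Sigma$, so $\mathfrak d\subseteq\mathfrak n$. The projection $\Sigma\to\Delta_1$ induces a $\Sigma$-equivariant linear map $\epsilon:\mathfrak q\to\mathfrak n$, and $\epsilon\partial$ is a projection onto $\mathfrak d$. Average $\epsilon$ over $\Gamma/\Sigma$ to obtain a $\Gamma$-equivariant map $\phi$. Then
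\[
\mathrm{tr}(\partial\phi)=\mathrm{tr}(\epsilon\partial)=\dim\mathfrak d\ne0.
\]
By Fitting's lemma $\mathfrak q=\mathfrak q_0\oplus\mathfrak q_1$, where $\partial\phi$ is nilpotent on $\mathfrak q_0$ and invertible on $\mathfrak q_1\neq0$. The spaces $\mathfrak q_0$ and $\phi(\mathfrak q_1)$ are $\Gamma$-invariant, hence are ideals, and $\partial$ maps $\phi(\mathfrak q_1)$ isomorphically onto $\mathfrak q_1$. Take $D=\mathrm{Fit}(\Sigma)\cap\exp\phi(\mathfrak q_1)$, and let $C$ be the preimage in $\Sigma$ of $Q\cap\exp\mathfrak q_0$. Then $D\cap C=1$. The image of $DC$ in $Q$ has full Hirsch length, hence finite index.
\end{proof}

\section{Proof of Theorem \ref{A}, `if'}

The idea is to separate $y$ from $y^p$ by a uniformly definable closed subgroup. This cannot be done when $y$ has order prime to $p$.

For a tuple $\mathbf b$ in a group $P$ put
\[
M(\mathbf b)=\{[b_1,u_1]\cdots[b_d,u_d]\mid u_1,\dots,u_d\in P\}.
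\]
Let $\rho_{p,d}$ be the sentence: \emph{for each non-central $y$ there is a $d$-tuple $\mathbf b$ such that $M(\mathbf b)$ is a normal subgroup modulo which $y^p$ is central and $y$ is not.}

\begin{lemma}\label{rho}
\emph{(i)} If a profinite group $H$ satisfies $\rho_{p,d}$, then $H/\Zc(H)$ is pro-$p$.

\emph{(ii)} If $P$ is a powerful $d$-generator pro-$p$ group and $A$ is abelian, then $P\times A$ satisfies $\rho_{p,d}$.
\end{lemma}

\begin{proof}
(i) Each $M(\mathbf b)$ is closed. An element $y$ of a pro-$\ell$ subgroup with $\ell\ne p$ lies in $\ol{\langle y^p\rangle}$, so it must be central.

(ii) We may ignore $A$. If $K_1,K_2$ are powerfully embedded in $P$, then so are $K_1^p$ and $[K_1,K_2]$ \cite{LM}, and $[K_1^p,K_2]=[K_1,K_2]^p$ (\cite{Sh}, Lemma 3.1). So, putting $M_0=P'$ and $M_{n+1}=M_n^p$, we have
\[
[P^{p^n},P^{p^k}]=M_{n+k},\qquad [M_n,P]\le M_{n+1},\qquad\textstyle\bigcap_n M_n=1.
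\]
Fix $n$ and generators $b_1,\dots,b_d$ of $P^{p^n}$ (\cite{DDMS}, Thm.~3.6). We claim that $M_n=M(\mathbf b)$. Commutation is a bilinear map $P^{p^n}\times P^{p^k}\to M_{n+k}/M_{n+k+1}$, so every element of this factor has the form $\prod[b_i,v_i]$ with $v_i\in P^{p^k}$. Also
\[
\prod[b_i,v_iu_i]\equiv\prod[b_i,u_i]\cdot\prod[b_i,v_i]\pmod{M_{n+k+1}}
\]
for all $u_i\in P$. By induction $M_n=M(\mathbf b)M_{n+k}$ for all $k$. As $M(\mathbf b)$ is closed, the claim follows.

If $y$ is not central, take the largest $n$ with $[y,P]\le M_n$. Then $y$ is not central modulo $M_{n+1}$, while $[y^p,u]\equiv[y,u]^p\equiv1$ modulo $M_{n+1}$ for every $u$.
\end{proof}

Let $G$ be as in Theorem \ref{A}, with an open normal subgroup $K\in\mathcal C_\pi$ containing all $q$th powers. By \cite{DDMS}, Cor.~4.3, $K$ contains an open normal subgroup $U=\prod_{p\in\pi}U_p$ of $G$ with each $U_p$ uniform. The next two propositions complete the proof of the theorem.

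\begin{proposition}
If $U$ satisfies the OS condition, then $H\in\mathcal C_\pi^q$ can be enforced.
\end{proposition}

\begin{proof}
The group $C_p=U_p\times\prod_{\ell\ne p}\Zc(U_\ell)$ is the centralizer in $U$ of a finite set, so it is positively definable. Enforce that $|H:\wt U|=|G:U|$, that $\wt U$ is the product of the pairwise commuting subgroups $\wt C_p$, and that each $\wt C_p$ satisfies the appropriate $\rho_{p,d}$. By Lemma \ref{rho}, $\wt U/\Zc(\wt U)\in\mathcal C_\pi$. Hence $\wt U=P\times Q$ with $P\in\mathcal C_\pi$ and $Q$ an abelian pro-$\pi'$ group.

We finish as in \cite{S}. The OS condition gives a $\pi$-number $m$ and an integer $r$ such that $z^m$ is a product of $r$ commutators in $U$ for every $z\in\Zc(U)$. Enforcing this gives $Q=Q^m\le P$, so $\wt U\in\mathcal C_\pi$.

Finally, $K/\Phi(U)$ is nilpotent, and $\Phi(U)=U'U^e$ with $e=\prod_{p\in\pi}p$. So we can enforce that every left-normed commutator of a certain length in $\wt K$ is a product of boundedly many commutators and an $e$th power in $\wt U$. Then $\wt K/\Phi(\wt U)$ is nilpotent. As $\Phi(\wt U)\le\Phi(\wt K)$, we get $\wt K\in\mathcal C_\pi$. It remains to enforce that $\wt K$ contains all $q$th powers.
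\end{proof}

The following is \cite{NST}, Thm.~5.15, as extended in \cite{S}. We include a short proof.

\begin{proposition}
If $G$ has an $L$-presentation in $\mathcal C_\pi^q$, then $G$ is FA in $\mathcal C_\pi^q$.
\end{proposition}

\begin{proof}
Define $U$ and $\Phi(U)$ positively in terms of the generators of the presentation. Enforce the presentation, the indices of these two subgroups, and the absence in $\wt U$ of elements of order $p$ for $p\in\pi$. For $H\in\mathcal C_\pi^q$ we obtain an epimorphism $\theta:G\to H$. Comparing indices gives $\theta(U)=\wt U$ and $\ker\theta\le\Phi(U)$. Thus $\theta(U_p)$ is powerful and torsion-free, hence uniform (\cite{DDMS}, Thm.~4.5), and it needs as many generators as $U_p$. The two groups therefore have the same dimension. So $U_p\cap\ker\theta$ is finite, hence trivial, and $\theta$ is an isomorphism.
\end{proof}

\section{Defining the integers}\label{integers}

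Let $X\neq1$ be a finitely generated torsion-free subgroup of the multiplicative group of a number field $k$. Let $\mathcal O=\Z[X]\subseteq k$, put $\Lambda=\varprojlim\mathcal O/n\mathcal O$, and let $T$ be the closure of $X$ in $\Lambda^*$.

The rings $\mathcal O/n\mathcal O$ are finite, and $\Lambda$ is a product of local rings $\Lambda_v$, one for each maximal ideal $v$ of $\mathcal O$. Every non-zero element of $\mathcal O$ divides a non-zero integer, so it is not a zero-divisor in $\Lambda$. For some $m$ the ring $\mathcal O[1/m]$ is a finite $\Z[1/m]$-module, so a finite subset of $X$ spans $\Lambda$ over $\wh\Z$. If $1\neq t\in X$, then each $n\Lambda$ contains some $t^l-1$ with $l\geq1$, so
\begin{equation}\label{zero}
\textstyle\bigcap_{l\ge1}(t^l-1)\Lambda=0.
\end{equation}
We also need the familiar congruence
\begin{equation}\label{diff}
z^\lambda-1\equiv\lambda(z-1)\pmod{(z-1)^2\Lambda}\qquad(z\in T),
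\end{equation}
which extends from $\lambda\in\mathbb N$ to $\lambda\in\wh\Z$ by continuity.

\begin{lemma}\label{kummer}
Each homomorphism $\psi:X\to\Z/n\Z$ factors through the image of $X$ in $(\mathcal O/v)^*$ for infinitely many $v$. In particular $T=\wh X$.
\end{lemma}

\begin{proof}
Kummer theory embeds the Galois group of $k(\mu_m,X^{1/m})$ over $k(\mu_m)$ in $\mathrm{Hom}(X,\mu_m)$. The index divides an integer $c$ independent of $m$; see \cite{PS}. For $m=nc$ the Galois group therefore contains $\mathrm{Hom}(X,\mu_n)$, and so contains an element $\tau$ with the same kernel as $\psi$.

By Chebotarev's theorem, $\tau$ is the Frobenius element over $k$ of infinitely many primes $\mathfrak P$. Discard those which divide $m$ or at which some element of $X$ is not a unit. Let $f$ be the norm of the prime of $k$ below $\mathfrak P$; then $m\mid f-1$. If $x\in X$ and $x\equiv1$ modulo $\mathfrak P$, then $\tau(x^{1/m})/x^{1/m}\equiv x^{(f-1)/m}\equiv1$. This root of unity is therefore $1$, and $\psi(x)=0$.
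\end{proof}

\begin{proposition}\label{arith}
Let $G_0$ be a definable subgroup of a group $G$. Let $A\cong\Lambda^r$, $r\geq1$, be a definable module on which $G_0$ acts through an epimorphism $G_0\to T$, and let $e$ be a member of a $\Lambda$-basis of $A$. Then $e\Z$ is definable. So are its ring structure and its actions $(n,a)\mapsto na$ on $A$ and $(n,x)\mapsto x^n$ on $T=G_0/\mathrm C_{G_0}(A)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the ring $\Lambda$.} For $a,b,c\in A$ let $\mu(a,b,c)$ say: for each $z\in T$ with $z-1$ injective on $A$, there is $y\in T$ with
\[
e(y-1)\equiv a(z-1),\qquad b(y-1)\equiv c(z-1)\pmod{A(z-1)^2}.
\]
By (\ref{diff}), $\mu(e\lambda,b,b\lambda)$ holds for all $\lambda\in\wh\Z$.

Conversely, suppose $\mu(a,b,c)$ holds. Write $a=e\alpha+a'$, with $a'$ in the span of the other basis elements. The first congruence gives $a'\in A(z-1)$ and $y-1\equiv\alpha(z-1)$ modulo $(z-1)^2$. The second then gives $c-b\alpha\in A(z-1)$. By (\ref{zero}), $a=e\alpha$ and $c=b\alpha$.

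Let $x_1,\dots,x_l\in X$ span $\Lambda$ over $\wh\Z$. The triples $(e\alpha,b,b\alpha)$ with $\alpha\in\Lambda$ are exactly the triples $(\sum a_ix_i,b,\sum c_ix_i)$ with $\mu(a_i,b,c_i)$ for all $i$. So, identifying $\Lambda$ with $e\Lambda$, we have defined the ring $\Lambda$, its action on $A$, and the inclusion $T\subseteq\Lambda$.

Identify each $v$ with the corresponding primitive idempotent of $\Lambda$. Every set of such $v$ is definable, using an idempotent as parameter. Let $U_v$ be the kernel of $T\to(\mathcal O/v)^*$, so that $T/U_v$ is finite cyclic. \emph{Every} family of cosets $(x_vU_v)_v$ is definable. Indeed, take as parameter the element $\alpha\in\Lambda$ that agrees with $x_v$ in the component $\Lambda_v$ for each $v$. Then $x\in x_vU_v$ if and only if $x-\alpha$ is a non-unit in $\Lambda_v$.

\emph{Step 2: a definable chain.} Let $C$ be the kernel of a continuous epimorphism $T\to\wh\Z$. Using Lemma \ref{kummer}, choose distinct $v_1,v_2,\dots$ in turn so that $U_j:=U_{v_j}$ satisfies
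\[
U_j\le CT^{n_j},\qquad\text{where}\quad n_j=(j+1)!\prod_{i<j}|T:U_i|.
\]
As $T/U_j$ is cyclic, $U_jT^{n_j}=CT^{n_j}$. Put $D_j=CU_j$. For $i<j$ we have $T^{n_j}\le U_i$, and so $U_iU_j=D_i$. It follows that
\[
T=:D_0>D_1>D_2>\cdots,\qquad\bigcap_jD_j=C,\qquad D_j=\bigcap_{i\ne j}U_iU_j\quad(j\geq1).
\]
Identify the definable set $J=\{v_1,v_2,\dots\}$ with $\{1,2,\dots\}$. The last formula shows that the family $(D_j)_{j\in J}$ is definable. Hence so are $C$ and every family of cosets $(x_jD_j)_{j\in J}$.

\emph{Step 3: arithmetic.} Choose $y_i\in D_{i-1}\smallsetminus D_i$. The cosets $y_iD_i$ are pairwise disjoint. Any function $f:J\to J$ with $f(j)\le j$ for all $j$ is now definable, because
\[
f(j)=i\iff y_{f(j)}D_j\subseteq y_iD_i.
\]
For each $l$ there is a surjection $J\to J^l$ whose coordinates are functions of this kind. As all subsets of $J$ are definable, so are all subsets of $J^l$. In particular we can make $J$ into a definable copy of the ring $\Z$.

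Let $t$ generate $T$ topologically modulo $C$. Choose an injection $j:\Z\times J\to J$ with $j(n,i)\ge i$, and a family $(x_j)$ with $x_{j(n,i)}=t^n$. Then $t^nC=\bigcap_ix_{j(n,i)}D_{j(n,i)}$, so $n\mapsto t^nC$ is definable. The power map of $T/C$ is definable too: $y\equiv x^n$ modulo $C$ if and only if $x\in t^lD_i$ implies $y\in t^{ln}D_i$, for all $l\in\Z$ and $i\in J$.

\emph{Step 4.} Let $t_1,\dots,t_s$ be a basis of $X$. Apply Steps 2 and 3 to the kernels $C_1,\dots,C_s$ of the coordinate maps of $T=\wh X$. This gives $s$ copies of $\Z$. Since $\ol{\langle t_i\rangle}=\bigcap_{l\ne i}C_l$ is definable, so is the map $n\mapsto t_i^n\in T$ on the $i$th copy. By (\ref{zero}) and (\ref{diff}), $n\cdot1$ is the unique $\alpha\in\Lambda$ such that
\[
t_i^{ln}-1\equiv\alpha(t_i^l-1)\pmod{(t_i^l-1)^2\Lambda}\qquad\text{for all }l\ge1.
\]
So each copy is definably isomorphic to the subring $\Z$ of $\Lambda$. This subring is therefore definable. It acts definably on $A$, and on each $T/C_i$, hence on $T$.
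\end{proof}

Let $G_0$ be an open subgroup of a finitely generated profinite group $G$. A \emph{counter} is a definable ring isomorphic to $\Z$ whose additive group is a subgroup of $G_0/M$, for some positively definable $M\lhd G_0$.

\begin{lemma}\label{standard}
If $\mathcal Z$ is a counter, then $\wt{\mathcal Z}\cong\Z$ can be enforced.
\end{lemma}

\begin{proof}
The order of $\mathcal Z$ is definable by sums of four squares. Enforce that $\wt{\mathcal Z}$ is a discretely ordered ring in which, for every $n$, some $m>0$ is divisible by all $l$ with $0<l\le n$. If $\wt{\mathcal Z}\not\cong\Z$, we can take $n$ larger than every integer. Then $m$ is a non-identity element of the profinite group $\wt G_0/\wt M$ that is an $l$th power for every integer $l\geq1$. This is impossible.
\end{proof}

\section{Proof of Theorem \ref{B}, `if'}

We look for a definable series in $G=\wh\Gamma$ each of whose factors either carries a definable action of a counter or involves only finitely many primes.

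Take a torsion-free normal subgroup $\Gamma_1$ of finite index in $\Gamma$ with $\Gamma_1'$ nilpotent. Its action on the rational Lie algebra of $\Gamma_1'$ is triangularizable over $\ol\Q$, so the eigenvalues generate a finitely generated group. Hence for suitable $n\geq1$ the eigenvalues of $\Gamma_0=\Gamma_1'\Gamma_1^n$ lie in a torsion-free group. Fix $j\ge2$ with $\gamma_j(\Gamma_0)/\gamma_{j+1}(\Gamma_0)$ finite, and put
\[
G_0=\ol{\Gamma_0},\qquad N=\ol{\mathrm{Fit}(\Gamma_0)},\qquad R=\gamma_j(G_0).
\]
For $K\le G$ write $K^\circ=K\cap\Gamma$. Then $N^\circ=\mathrm{Fit}(\Gamma_0)$, $R^\circ=\gamma_j(\Gamma_0)$ and $R\le G_0'\le N$.

Each $\Gamma_0/(N^\circ)^n$ is polycyclic, hence residually finite, so $N$ is the profinite completion of $N^\circ$. By Mal'cev's lemma, for each $n$ there is $n'$ such that every product of $n'$th powers in $N^\circ$ is an $n$th power. It follows that $N$ has a series whose factors are the groups $\varprojlim B/nB$, where $B$ runs over the upper central factors of $N^\circ$. These $B$ are torsion-free and minimax. Thus $N$ is torsion-free, and $\dim_pG_0=h(\Gamma_0)$ for almost all $p$.

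\begin{lemma}\label{dim}
Let $\Delta\le\Sigma$ be normal subgroups of $\Gamma_0$. For almost all $p$, a Sylow pro-$p$ subgroup of $\ol\Sigma/\ol\Delta$ is torsion-free of dimension $h(\Sigma/\Delta)$, and it is naturally isomorphic to $(\Sigma/\Delta)\otimes\Z_p$ if $\Sigma/\Delta$ is abelian.
\end{lemma}

\begin{proof}
Refine $1\le\Delta\le\Sigma\le\Gamma_0$ to a normal series with abelian factors $B$. For almost all $p$, each $B\otimes\Z_p$ is free of rank $h(B)$. It maps onto the pro-$p$ part of the corresponding factor of $G_0$. As $\dim_pG_0=\sum h(B)$, all these maps are injective.
\end{proof}

We need some terminology to keep track of $\Gamma$ inside $G$.

\begin{itemize}
\item A profinite group is \emph{null} if it involves only finitely many primes.

\item A closed definable subgroup $K\lhd G_0$ is \emph{admissible} if $K/\ol{K^\circ}$ is null. A \emph{section} is a quotient $K/M$ of admissible subgroups. By Lemma \ref{dim} it is null if and only if $h(K^\circ/M^\circ)=0$.

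\item A \emph{rational group} is a definable, finitely generated, abelian profinite group $B$ with a given minimax subgroup $B^\circ$, such that $B^\circ\otimes\Z_p$ maps isomorphically onto the pro-$p$ part of $B$ for almost all $p$. Put $\Q B=B^\circ\otimes\Q$; this is zero if and only if $B$ is null. A closed definable subgroup $D$ of $B$ is \emph{admissible} if $(D,D\cap B^\circ)$ is rational, and then $B/D$ is rational too. A \emph{morphism} is a definable homomorphism that respects the subgroups marked $\circ$.
\end{itemize}

Since $\Z_p$ is flat over $\Z$, kernels and images of morphisms of rational groups are admissible, and $B\mapsto\Q B$ is exact. By Lemma \ref{dim} an abelian section $K/M$ is rational, with $(K/M)^\circ=K^\circ M/M$. Its $G_0$-invariant admissible subgroups correspond to the admissible subgroups between $M$ and $K$.

\begin{lemma}\label{adm}
Let $K,M$ be admissible subgroups of $G_0$. The following are admissible:

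\emph{(i)} $KM$ and $K\cap M$;

\emph{(ii)} the kernel of a morphism from $K$ to a rational group, if it is normal in $G_0$;

\emph{(iii)} $[K,G_0]$ if $K\le N$; $[K,M]$ if $K\le M\le N$; and $\gamma_i(K)R$.
\end{lemma}

\begin{proof}
All these subgroups are closed and definable, and the case of $KM$ is clear. For almost all $p$,
\[
\dim_p(K\cap M)=h(K^\circ)+h(M^\circ)-h(K^\circ M^\circ)=h(K^\circ\cap M^\circ).
\]
So a Sylow pro-$p$ subgroup of $(K\cap M)/\ol{K^\circ\cap M^\circ}$ is finite. For almost all $p$ it is then trivial, by Lemma \ref{dim} applied to $\Gamma_0/(K^\circ\cap M^\circ)$.

In (ii) let $D$ be the kernel. By flatness and Lemma \ref{dim}, the pro-$p$ part of $\ol{K^\circ}/\ol{D^\circ}$ maps injectively to the target for almost all $p$. Hence $D/\ol{D^\circ}$ is null.

The groups in (iii) can be computed one Sylow subgroup at a time in the nilpotent group $N$ or $G_0/R$. At almost all primes they therefore agree with the closures of the corresponding subgroups of $\Gamma_0$.
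\end{proof}

Let $B$ be a definable, finitely generated, abelian profinite group.

\begin{itemize}
\item $B$ is \emph{counted} if the natural action $\mathcal Z\times B\to B$ of some counter $\mathcal Z$ is definable.

\item $B$ is \emph{linear} if there are a definable abelian group $E$ and a definable biadditive map $E\times B\to B$ under which some element of $E$ acts as the identity. Counted groups and finite groups are linear.

\item A section is \emph{tame} if it has a finite series of admissible subgroups whose factors are abelian and either counted or null. It is \emph{polylinear} if it has such a series with linear factors instead.
\end{itemize}

Each of the properties counted, null and linear is invariant under definable isomorphisms, and passes from $B$ to $D_2/D_1$ whenever $D_1\le D_2\le B^d$ are closed and definable. (For linearity, replace $E$ by the stabilizer of $D_1$ and $D_2$.) By Lemma \ref{adm}(i), two admissible series have definably isomorphic admissible refinements. Hence tameness and polylinearity pass to subsections and extensions, and respect the isomorphisms $KM/M\cong K/(K\cap M)$. Null sections are tame.

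\begin{lemma}\label{start}
$N$ is positively definable. Both $G_0/N$ and $R/[R,G_0']$ have admissible series whose factors are counted or finite.
\end{lemma}

\begin{proof}
The group $\Xi=R^\circ/[R^\circ,\Gamma_0']$ is a finitely generated module over the Noetherian ring $\Z[\Gamma_0/\Gamma_0']$. As $\Xi/[\Xi,\Gamma_0]$ is finite, $\Xi\otimes\Q$ has no trivial composition factor. Factoring $n\Xi$ out of $\Gamma_0/[R^\circ,\Gamma_0']$ leaves a polycyclic group, so $R/[R,G_0']=\varprojlim\Xi/n\Xi$.

Put $\Xi_0=\Xi$. As long as $\Xi_{i-1}\otimes\Q\ne0$, choose a simple quotient of this module. It is a number field on which $\Gamma_0$ acts through a character $\chi_i$, and $X_i=\chi_i(\Gamma_0)$ is non-trivial and torsion-free. Let $\mathfrak p_i$ be its annihilator in $\Z[\Gamma_0/\Gamma_0']$, and set $\Xi_i=\Xi_{i-1}\mathfrak p_i$. The process ends with a finite module.

Attach $\mathcal O_i,\Lambda_i,T_i$ to $X_i$ as in \S\ref{integers}. The $\mathcal O_i$-module $\Xi_{i-1}/\Xi_i$ has a non-zero free submodule of finite index. Completion is exact on finitely generated modules, by the Artin--Rees lemma. So $\ol{\Xi}_{i-1}/\ol{\Xi}_i$ has an open submodule $A_i\cong\Lambda_i^{r_i}$ with $r_i\geq1$. Each $\mathfrak p_i$ is finitely generated, so the preimage in $R$ of $\ol\Xi_i=\ol\Xi_{i-1}\mathfrak p_i$ is positively definable. Proposition \ref{arith} now shows that $A_i$ and $T_i$ are counted. This proves the assertion about $R/[R,G_0']$.

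Next, $N^\circ=\bigcap\ker\chi_i$. Indeed, $N^\circ$ acts unipotently on $\Xi\otimes\Q$, so it lies in each kernel. Conversely, the intersection acts unipotently on $\Xi\otimes\Q$, hence on $(\Gamma_0'/\Gamma_0'')\otimes\Q$ because $\Gamma_0/R^\circ$ is nilpotent. It therefore acts unipotently on the Lie algebra of $\Gamma_0'$, and so is nilpotent.

As $\Gamma_0/\Gamma_0'$ is finitely generated abelian, it follows that $N=\bigcap\ol{\ker\chi_i}$. By Lemma \ref{kummer}, $\ol{\ker\chi_i}$ is the kernel of $G_0\to T_i$, that is, the stabilizer of a basis element of $A_i$. So $N$ is positively definable, and $G_0/N$ embeds definably in $\prod T_i$.
\end{proof}

A \emph{pairing} is a definable continuous bilinear map $f:B\times C\to D$ of rational groups, with $f(B^\circ,C^\circ)\subseteq D^\circ$, whose values generate $D$ topologically. If $c_1,\dots,c_l$ generate $C$ topologically, then each element of $D$ has the form $\sum f(u_k,c_k)$. For admissible $B_1\le B$ and $C_1\le C$, the closed subgroup $f(B_1,C_1)$ generated by the corresponding values is likewise definable. It is admissible, because at almost all primes it is spanned by the values on $B_1^\circ\times C_1^\circ$.

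For admissible $K\le N$ put $K^+=\{x\in N\mid[x,G_0]\le K\}$.

\begin{lemma}\label{spread}
\emph{(i)} The target $D$ of a pairing $f:B\times C\to D$ is linear.

\emph{(ii)} If $B,C,D$ are sections, $f$ is induced by commutation, and $B$ is tame, then $D$ is tame.

\emph{(iii)} Let $M\le K\le N$ be admissible. Then $M^+$ and $K^+$ are admissible. If $K/M$ is tame, or polylinear, then so is $K^+/M^+$.
\end{lemma}

\begin{proof}
(i) Let $E$ consist of the $\mathbf y\in C^l$ for which $\sum f(u_k,c_k)\mapsto\sum f(u_k,y_k)$ is a well-defined map on $D$.

(ii) If $(B_i)$ is a series exhibiting tameness, then $f(B_{i+1},C)/f(B_i,C)$ is a definable quotient of $(B_{i+1}/B_i)^l$.

(iii) Suppose first that $[K,N]\le M$ and that $K^+$ is admissible. If $g_1,\dots,g_d$ generate $\Gamma_0$, then $x\mapsto([x,g_i]M)_i$ is a morphism $K^+\to(K/M)^d$ with kernel $M^+$. So $M^+$ is admissible and $K^+/M^+$ embeds in $(K/M)^d$. Any admissible series in $N$ can be refined so that $N$ centralizes its factors. Starting from $N^+=N$, we obtain both assertions.
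\end{proof}

Applying (i) and (ii) to the series $R\ge[R,G_0']\ge[R,G_0',G_0']\ge\cdots$, and using Lemma \ref{start}, we see that \emph{$R$ is tame and polylinear}.

\begin{proposition}\label{linear}
If $G_0$ satisfies the OS condition, then $G_0$ is polylinear.
\end{proposition}

\begin{proof}
For $i\geq2$ the section $\gamma_i(G_0)/\gamma_{i+1}(G_0)$ is the target of a pairing. So $G_0'$ is polylinear, and hence so is $(G_0')^+/1^+=N/1^+$. The group $1^+$ is central in $G_0$, so $1^+/(1^+\cap G_0')$ is finite and $1^+$ is polylinear. Lemma \ref{start} deals with $G_0/N$.
\end{proof}

The next lemma is where the idea of the ring of scalars \cite{M} enters.

\begin{lemma}\label{scalars}
Let $f:B\times C\to D$ be a pairing, with $C^\circ$ finitely generated and dense in $C$. Suppose $D_1\le D_2$ are admissible in $D$, and $D_2/D_1$ is counted and not null. Then $D/D_3$ is counted and not null for some admissible $D_3$.
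\end{lemma}

\begin{proof}
We may assume $D_1=0$. Choose $b_1,\dots,b_m\in B^\circ$ spanning $\Q B$, and generators $c_1,\dots,c_l$ of $C^\circ$. The elements $d_{ik}=f(b_i,c_k)$ span $V=\Q D$. So $D_2$ contains an element $w=\sum w_{ik}d_{ik}$ of infinite order, with $w_{ik}\in\Z$. Let $E\le B^m\times C^l$ consist of the $(\mathbf x,\mathbf y)$ such that
\begin{gather*}
f(x_i,c_k)=f(b_i,y_k)\quad\text{for all }i,k,\\
\sum n_{ik}f(b_i,y_k)=0\quad\text{whenever }n_{ik}\in\Z\text{ and }\sum n_{ik}d_{ik}=0.
\end{gather*}
Finitely many of these equations suffice, so $E$ is admissible. It contains $(\mathbf b,\mathbf c)$. Let $E_0$ be the kernel of the morphism
\[
\omega:E\to D,\qquad(\mathbf x,\mathbf y)\mapsto\sum w_{ik}f(b_i,y_k).
\]
Let $C_1$ be the sum of the $l$ projections of $E_0$ to $C$, and put $D_3=f(B,C_1)$.

Let $n$ range over the counter of $D_2$. Since $\omega^{-1}(nw)=n(\mathbf b,\mathbf c)+E_0$, the maps $n\mapsto nc_k+C_1$ are definable. As $n\sum f(u_k,c_k)=\sum f(u_k,nc_k)$, the group $D/D_3$ is counted.

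Each $(\mathbf x,\mathbf y)\in\Q E_0$ gives an endomorphism $\phi$ of $V$, with $\phi(d_{ik})=f(b_i,y_k)$ and $\phi(w)=0$. By linearity $\phi f(u,c_k)=f(u,y_k)$ and $\phi f(b_i,v)=f(x_i,v)$ for all $u\in\Q B$ and $v\in\Q C$. If $\phi'$ comes from $(\mathbf x',\mathbf y')$, then
\[
\phi\phi'(d_{ik})=\phi f(x_i',c_k)=f(x_i',y_k)=\phi'f(b_i,y_k)=\phi'\phi(d_{ik}).
\]
So these endomorphisms commute. Their common generalized kernel contains $w$, and is thus a non-zero invariant direct summand of $V$ on which they act nilpotently. Hence $\Q D_3=\sum_\phi\phi(V)\ne V$, and $D/D_3$ is not null.
\end{proof}

\begin{proposition}\label{tame}
If $\Gamma$ satisfies \emph{(b)}, then $G_0$ is tame.
\end{proposition}

\begin{proof}
Apply Lemma \ref{spread}(iii) $j$ times to $R/1$. This shows that $N/(N\cap\zeta_j(G_0))$ is tame, where $\zeta_j$ is the $j$th centre. As $G_0/N$ is tame, we may choose an admissible $S\le N\cap\zeta_j(G_0)$ with $G_0/S$ tame and $h(S^\circ)$ as small as possible. We must show that $S$ is tame. Put
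\[
S_0=S,\qquad S_{i+1}=[S_i,G_0],\qquad D_i=S_i/S_{i+1},
\]
so that $S_j=1$.

\emph{Step 1: for $i,d\ge1$, every counted quotient of two admissible subgroups of $D_i^d$ is null.} Since $D_0$ is central, the choice of $S$ shows that every counted quotient of $D_0$ by an admissible subgroup is null. This property passes to direct powers and to images under morphisms. Commutation gives a pairing $D_{i-1}^d\times G_0/G_0'\to D_i^d$, which exhibits $D_i^d$ as an image of a power of $D_{i-1}$. So each $D_i^d$ has the property, and Lemma \ref{scalars} gives the claim. In particular, every tame subsection of $S_1$ is null.

\emph{Step 2: a central product.} For $1\le i\le j$ let $C_i=\{g\in G_0\mid[S^\circ,g]\le S_i\}$. Then $C_1=G_0$, and $C:=C_j$ is the centralizer of $S^\circ$. Choose topological generators $s_1,\dots,s_d$ of $\ol{S^\circ}$ in $S^\circ$. The map $g\mapsto([s_k,g]S_{i+1})_k$ is a morphism $C_i\to D_i^d$ with kernel $C_{i+1}$. So the $C_i$ are admissible, and by Step 1 every tame subsection of $G_0/C$ is null. In particular $G_0/SC$ is null. Hence the finitely generated soluble group $\Gamma_0/S^\circ C^\circ$ has Hirsch length $0$, and is finite.

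\emph{Step 3: $C'$ lies in a tame subgroup.} As $\gamma_j(G_0)$ centralizes $\zeta_j(G_0)$, we have $R\le C$. Also $C$ centralizes almost all Sylow subgroups of $S$, so $[C\cap S,C]$ is null. Hence $W=R[C\cap S,C]$ is admissible and tame. Put $P_i=\gamma_i(C)W$, so that $P_j=W$. For $i\ge2$ commutation gives a pairing
\[
C/(C\cap S)P_2\ \times\ P_{i-1}/P_i\longrightarrow P_i/P_{i+1}.
\]
The first group here is tame, because $G_0/S$ is. By Lemma \ref{spread}(ii), $P_2$ is tame. By Step 1, $P_2\cap S_1$ is null. Since $\Gamma_0$ is torsion-free, it follows that
\[
(S^\circ)'\cap(C^\circ)'=1.
\]

\emph{Step 4: a direct product.} Put $\Sigma=S^\circ C^\circ$, so that $\Sigma'=(S^\circ)'\times(C^\circ)'$. Choose $x_1,\dots,x_a\in S^\circ$ giving a basis for the span of $S^\circ$ in $(\Sigma/\Sigma')\otimes\Q$. Extend this to a basis of the whole space by $y_1,\dots,y_b\in C^\circ$. The subgroups
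\[
\Delta_1=\langle x_1,\dots,x_a\rangle(S^\circ)',\qquad\Delta_2=\langle y_1,\dots,y_b\rangle(C^\circ)'
\]
commute and intersect trivially, and their product has finite index in $\Gamma$. As $\Delta_1$ is torsion-free and nilpotent, (b) gives $\Delta_1=1$. Thus $a=0$ and $\Sigma'=(C^\circ)'$, so each element of $S^\circ$ has a positive power in $P_2$. Therefore $S/(S\cap P_2)$ is null, and $S$ is tame.
\end{proof}

From now on our parameters include generators $\mathbf g$ of $\Gamma$, and $\mathbf h$ is the corresponding tuple in $H$. Elements of $\Gamma$ are named by words in $\mathbf g$. The next lemma replaces a finite presentation.

\begin{lemma}\label{hom}
One can enforce that $\mathbf g\mapsto\mathbf h$ extends to a homomorphism $\theta:G\to H$ with $\theta(N)\le\wt N$.
\end{lemma}

\begin{proof}
Choose finitely many words $w_i$ that form a set of defining relators for the virtually abelian group $\Gamma/N^\circ$, and such that $\Delta=\langle w_i(\mathbf g)\rangle$ has the same Hirsch length as $N^\circ$. Choose $m\geq1$ so that $\Delta$ contains the $m$th power of each conjugate of a $w_i(\mathbf g)$ by a generator or its inverse. Enforce relations that express these powers as words in the $w_i$, and a finite set of defining relations for $\Delta$. Enforce also that $\wt N$ is a nilpotent normal subgroup, containing the $w_i(\mathbf h)$, in which $x^m=1$ implies $x=1$.

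Let $\Sigma\le\Gamma\times H$ be generated by the pairs $(g_k,h_k)$, and $\Sigma_1$ by the pairs $(w_i(\mathbf g),w_i(\mathbf h))$. Then $\Sigma_1$ projects isomorphically onto $\Delta$. Its normal closure $\Sigma_2$ in $\Sigma$ is the full preimage of $N^\circ$, and lies in the nilpotent group $N^\circ\times\wt N$. The elements $x\in\Sigma_2$ with $x^{m^n}\in\Sigma_1$ for some $n$ form a subgroup, by nilpotency. Our relations make this subgroup normal in $\Sigma$, so it equals $\Sigma_2$.

Thus any $x$ in the kernel of $\Sigma\to\Gamma$ has $x^{m^n}=1$ for some $n$, and so $x=1$. Hence $\Sigma$ is the graph of a homomorphism $\Gamma\to H$ sending $N^\circ$ into the closed subgroup $\wt N$. This extends to $G=\wh\Gamma$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{B}]
Assume (a) and (b). The terms of the series
\[
G_0\ge N\ge\gamma_2(N)\ge\dots\ge1
\]
are positively definable, and are closures of subgroups of $\Gamma$. Let $B$ be one of its factors, and write $B[p]$ for the kernel of multiplication by $p$. We claim that, for a suitable finite subset $\mathbf b$ of $B^\circ$, one can enforce
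\begin{equation}\label{allp}
\wt B=\langle\wt{\mathbf b}\rangle+p\wt B,\qquad|\wt B/p\wt B|=|B/pB|,\qquad|\wt B[p]|=|B[p]|
\end{equation}
\emph{for all primes $p$ at once}.

For any single prime, (\ref{allp}) is a first-order statement, and it holds in $G$ once $\mathbf b$ is large enough. So it suffices to deal with almost all primes. By Propositions \ref{linear} and \ref{tame}, $B$ has an admissible series in which each factor $D$ is either counted, or both null and linear. Choose $\mathbf d\subseteq D^\circ$ giving a basis of $\Q D$. For some $p_0$ the following is true:
\begin{equation}\label{layer}
\text{for all primes }p>p_0,\quad D[p]=0\text{ and }\mathbf d\text{ gives a basis of }D/pD.
\end{equation}
We can enforce (\ref{layer}) for $\wt D$ in both cases.

Suppose $D$ is counted by $\mathcal Z$. Then (\ref{layer}) is a single first-order statement about $\mathcal Z$ and $D$. Enforce it, together with $\wt{\mathcal Z}\cong\Z$ (Lemma \ref{standard}) and the module axioms. It then has its intended meaning in $H$.

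Suppose $D$ is null, and linear by means of $E$. Then $\mathbf d$ is empty. Let $m$ be the product of the primes in $\pi(D)$, and take $p_0\geq m$. For each $e\in E$ the map $1+me$ is bijective on $D$; enforce this. Then $1+mn$ is bijective on $\wt D$ for every $n\in\Z$. Each prime $p\nmid m$ divides such an integer, so it acts bijectively on $\wt D$.

Reduction modulo $p$ is exact on groups without $p$-torsion. So (\ref{allp}) follows for almost all $p$, provided $\mathbf b$ contains lifts of all the tuples $\mathbf d$. This proves the claim.

Since $\wt B$ is profinite, (\ref{allp}) shows that $\wt{\mathbf b}$ generates it topologically. It also shows that $\dim_p\wt B=\dim_pB$ for all $p$, because $p^{\dim_pB}=|B/pB|/|B[p]|$ for any finitely generated abelian profinite group $B$.

Enforce (\ref{allp}) for every factor $B$, and the conclusion of Lemma \ref{hom}. Enforce also that $\theta$ takes a finite generating set of $\Gamma_0$ into $\wt G_0$, and takes a transversal to $\Gamma_0$ in $\Gamma$ bijectively to a transversal to $\wt G_0$ in $H$. Then $\theta(N)=\wt N$, $\theta(G_0)=\wt G_0$, $\theta(G)=H$ and $\ker\theta\le G_0$. The epimorphisms $G_0/N\to\wt G_0/\wt N$ and $N\to\wt N$ preserve $\dim_p$ for all $p$. Their domains are torsion-free and nilpotent, so they are injective. Hence $\theta$ is an isomorphism, and $G$ is FA.
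\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
Condition (a) was used only for $G_0$, so it suffices to deduce the OS condition for $G_0$ from (b). The centre of $G_0$ acts trivially on each module $A_i$ of Lemma \ref{start}, so it lies in $N$. Now $N^\circ$ is finitely generated, torsion-free and nilpotent, so $\Zc(N)=\Zc(N^\circ)\otimes\wh\Z$. By flatness, $\Zc(G_0)=\ol{\Zc(\Gamma_0)}$.

Suppose $z\in\Zc(\Gamma_0)$ has infinite order modulo $\Gamma_0'$. Choose $\psi:\Gamma_0\to\Z$ with $\psi(z)\ne0$. Then $\langle z\rangle\times\ker\psi$ has finite index in $\Gamma$, contrary to (b). So $\Zc(\Gamma_0)$ has finite image in $G_0/G_0'$, and hence so has its closure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BS}]
Here $\Gamma=\Z[1/2]\rtimes\langle t\rangle$. By Lemma \ref{kummer}, $G=\Lambda\rtimes T$ in the notation of \S\ref{integers}, with $X=\langle2\rangle$. An open subgroup contains $n\Lambda$ and $t^n$ for some $n\geq1$. An element that centralizes $n\Lambda$ lies in $\Lambda$, and if it also centralizes $t^n$ it is trivial. So every open subgroup has trivial centre. This implies both (a) and (b).
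\end{proof}

\end{document}
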